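\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf{1}}

\title{Spectral sets whose size has two prime divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every $N$, a spectral subset $S$ of $\Z_N$ tiles whenever $\gcd(|S|,N)$ has at most two distinct prime divisors. Together with results of Coven and Meyerowitz, \L aba, and Fu and Song, this gives Fuglede's conjecture for $A+[0,1)$ whenever the size of the finite set $A\subset\Z$ has at most two prime divisors.
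\end{abstract}

\maketitle

\section{Introduction}

A bounded set $\Omega\subset\R^d$ of positive measure is a \emph{tile} if some of its translates partition $\R^d$ up to a null set. It is \emph{spectral} if there is a set $\La\subset\R^d$, called a \emph{spectrum}, such that the functions $e^{2\pi i\la\cdot x}$, $\la\in\La$, form an orthogonal basis of $L^2(\Omega)$.

Fuglede \cite{F} conjectured that these two properties are equivalent. Tao \cite{Tao} found a counterexample for $d\ge5$. Both directions fail for $d\ge3$ \cite{KM,FMM} and, by a recent preprint of Zhang \cite{Z2}, also for $d=2$. On the line, each direction is equivalent to the same statement for all finite cyclic groups, by the reductions of Dutkay and Lai \cite{DL} and the rationality theorem of Fu and Song \cite{FS}.

Work on the spectral-tile direction in $\Z_N$ has mostly proceeded by restricting the factorization of $N$. The direction holds when $N$ is $p^a$ \cite{L}, $p^aq$ \cite{MK}, $p^aq^2$ \cite{KMSV}, $pqr$ \cite{Shi}, $p^2qr$ \cite{So} or $p^aqr$ \cite{Z1}. Recent preprints settle square-free $N$ (Tan and Zhang \cite{TZ}) and $N=p^aq^b$ (Song and Wang \cite{SW}, and independently Fan and Kiss \cite{FK}).

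The classical theorem in the opposite direction restricts only the set. By Coven and Meyerowitz \cite{CM} and \L aba \cite{L}, a tile of the integers is spectral if its size has at most two prime divisors. (A proof for all sizes has been announced in \cite{P}.) The tool that passes from the set to the group is Tijdeman's dilation theorem \cite{Tij}, which discards the primes that do not divide the size of the tile.

Much less is available for spectral sets. Those with at most five elements tile \cite{KM}. Tan and Zhang \cite[Section 2]{TZ} showed that an odd prime can be discarded if it does not divide the size of the set and divides $N$ exactly once. They point out that their argument does not apply to the prime $2$.

We prove the converse of the theorem of Coven, Meyerowitz and \L aba.

\begin{thm}\label{thm:main}
Let $N$ be any positive integer and let $S\subseteq\Z_N$ be spectral. If $\gcd(|S|,N)$ has at most two distinct prime divisors, then $S$ is a tile.
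\end{thm}

For $N=p^2qr$, the theorem covers all cases treated in \cite{So} except $pqr\mid|S|$, which is a short counting argument there. More generally, in $\Z_{p^aq^br^c}$ only the sets whose size is divisible by $pqr$ remain. On the line we obtain two consequences.

\begin{cor}\label{cor:unit}
Let $A\subset\Z$ be a nonempty finite set whose size has at most two distinct prime divisors. Then $A+[0,1)$ is spectral if and only if it tiles $\R$. In particular, this holds whenever $|A|<30$.
\end{cor}

\begin{cor}\label{cor:line}
Let $\Omega\subset\R$ be a bounded set of measure one with a spectrum $\La_0+n\Z$, where $\La_0\subset\Q\cap[0,n)$ and the positive integer $n$ has at most two distinct prime divisors. Then $\Omega$ tiles $\R$.
\end{cor}

The proof discards every prime that does not divide $|S|$ and then applies the result of \cite{SW,FK}. For odd primes we extend the theorem of Tan and Zhang to arbitrary exponents. The main new step concerns the prime $2$. There we consider orthogonal bases made of characters cut off to residue classes, and show that such a basis can be turned into the basis of point masses by Fourier transforms of prime order, none of which involves the prime $2$. Similar exchanges of basis functions are familiar for Walsh wave packets \cite{TV}. The configurations that could block an exchange are of the type called diagonal boxes in \cite{LL}, and we exclude them by a parity argument.

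\section{Fuglede's conjecture for cyclic groups}

Put $\zeta_d=e^{2\pi i/d}$, and let $\chi_\la(s)=\zeta_N^{\la s}$ for $\la,s\in\Z_N$. A set $S\subseteq\Z_N$ is a \emph{tile} if $S+T=\Z_N$ and $|S||T|=N$ for some $T\subseteq\Z_N$. We call $(S,\La)$ a \emph{spectral pair}, and $S$ \emph{spectral}, if the characters $\chi_\la$, $\la\in\La$, form an orthogonal basis of $\C^S$. Throughout, $n=|S|=|\La|$. The matrix $H=(\chi_\la(s))$ is then a complex Hadamard matrix: its entries have modulus one and $H^*H=HH^*=nI$.

Every root of unity is uniquely a product of roots of unity of prime power order for distinct primes. We call the factor belonging to the prime $\ell$ its \emph{$\ell$-part}. We say that $\ell$ \emph{can be removed} from $(S,\La)$ if $H$ remains a Hadamard matrix when each entry is divided by its $\ell$-part.

Suppose that $\ell$ can be removed, and let $N'$ be the largest divisor of $N$ prime to $\ell$. The new matrix is a Galois conjugate of $(\zeta_{N'}^{\la s})$. Since it is invertible, reduction modulo $N'$ is injective on $S$ and on $\La$, and the images form a spectral pair in $\Z_{N'}$. If the image of $S$ tiles $\Z_{N'}$, then $S$ tiles $\Z_N$, with the full preimage of the complement.

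Our reductions end in the following result, which has two independent proofs.

\begin{thm}[{\cite[Theorem 1]{SW}, \cite[Corollary 1.4]{FK}}]\label{thm:two}
If $p,q$ are distinct primes and $a,b\ge0$, then every spectral subset of $\Z_{p^aq^b}$ is a tile.
\end{thm}

This is the only outside result used in the proof of Theorem \ref{thm:main}.

We will also reduce character sums modulo $2$. Write $N=2^kM$ with $M$ odd. There is a ring homomorphism
\[
\Z[\zeta_N]\longrightarrow\Z[\zeta_M]/2\Z[\zeta_M]
\]
that is the natural map on $\Z[\zeta_M]$ and sends every root of unity of $2$-power order to $1$. It commutes with complex conjugation and extends to fractions with odd denominator. For two such fractions, $u\equiv v$ with no modulus indicated means that they have the same image. In particular, a sum of an odd number of roots of unity of $2$-power order is $\equiv1$, and so is not zero.

\section{Preliminary lemmas}

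The first three lemmas are standard; see \cite{KMSV,So}. We state them in a form that also works modulo $2$.

\begin{lem}\label{lem:split}
Let $\xi$ be a primitive $\ell^j$-th root of unity, where $\ell$ is a prime and $j\ge1$. Suppose that a finite sum $\sum_t c_t\xi^{\mu_t}$ vanishes, where $\mu_t\in\Z$ and $c_t\in\Q(\zeta_m)$ with $\ell\nmid m$. Then
\[
c(u)=\sum_{t:\ \mu_t\equiv u \ (\mathrm{mod}\ \ell^j)}c_t
\]
depends only on $u$ modulo $\ell^{j-1}$. Consequently, the terms with $\mu_t$ in any given class modulo $\ell^{i}$, $i<j$, also add up to zero. If $\ell m$ is odd and $c_t\in\Z[\zeta_m]$, the same is true with all equalities read modulo $2$.
\end{lem}

\begin{proof}
Let $K$ be $\Q(\zeta_m)$ or $\Z[\zeta_m]/2\Z[\zeta_m]$. Adjoining $\xi$ to $K$ gives $K[T]/(\Phi_{\ell^j})$. So $\sum_{0\le u<\ell^j}c(u)T^u$ is the product of
$\Phi_{\ell^j}=\sum_{0\le v<\ell}T^{v\ell^{j-1}}$ and a polynomial of degree less than $\ell^{j-1}$. Compare coefficients.
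\end{proof}

For a function $f$ on $\Z_L$, put $\Delta_hf(\la)=f(\la+h)-f(\la)$. Applying Lemma \ref{lem:split} to each prime in turn gives the \emph{cube-rule}.

\begin{lem}\label{lem:cube}
Let $\ell_1,\dots,\ell_e$ be the prime divisors of $L$, and let $h_i$ lie in the subgroup of $\Z_L$ of order $\ell_i$. If $f:\Z_L\to\Z$ satisfies $\sum_\la f(\la)\xi^\la=0$ for a primitive $L$-th root of unity $\xi$, then $\Delta_{h_1}\cdots\Delta_{h_e}f=0$. For odd $L$ the same holds modulo $2$.
\end{lem}

For a function of two coordinates, the conclusion says that it has the form $f_1(y)+f_2(z)$.

\begin{lem}\label{lem:pair}
If a set of integers is constant neither modulo $\ell$ nor modulo $\ell'$, then it has two elements that are incongruent both modulo $\ell$ and modulo $\ell'$.
\end{lem}

\begin{proof}
Take $x_1,x_2$ incongruent modulo $\ell$. We may assume that they are congruent modulo $\ell'$. An element in another class modulo $\ell'$ is incongruent modulo $\ell$ to one of them.
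\end{proof}

Let $p,q$ be distinct odd primes. A \emph{line} in $\Z_p\times\Z_q$ is the set of all points with one prescribed coordinate. A \emph{checkerboard} is a set $(U\times V)\cup(U^c\times V^c)$, where $U\subset\Z_p$ and $V\subset\Z_q$ are nonempty proper subsets. For $G\subseteq\Z_p\times\Z_q$ and $\delta\in\Z$ put
\[
\widehat G(\delta)=\sum_{(y,z)\in G}\zeta_p^{y\delta}\zeta_q^{z\delta}.
\]

\begin{lem}\label{lem:checker}
\leavevmode
\begin{enumerate}
\item[(a)] Let $\sigma(y,z)=f_1(y)+f_2(z)$ take its values either in $\F_2$ or in $\{-1,0,1\}\subset\Z$, and let $\sigma(0,0)=1$. Then $\sigma=1$ on a line through $(0,0)$, or the support of $\sigma$ is a checkerboard. In the integer case, the second alternative forces $\sigma$ to take the value $-1$.
\item[(b)] A checkerboard $G$ meets every line. It contains two points differing only in the first coordinate, two differing only in the second, and two differing in both. If $\delta$ is divisible by exactly one of $p$ and $q$, then $\widehat G(\delta)\not\equiv0$.
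\end{enumerate}
\end{lem}

\begin{proof}
(a) If $f_1$ or $f_2$ is constant, the first alternative holds. Otherwise, over $\F_2$ the support is a checkerboard by definition. Over $\Z$, each of $f_1,f_2$ must take exactly two values, differing by one. Hence $\sigma$ is $1$ on some $U\times V$, is $-1$ on $U^c\times V^c$, and is zero elsewhere.

(b) The first two assertions follow from $p,q\ge3$. If $q\mid\delta$ and $p\nmid\delta$, then
\[
\widehat G(\delta)=|V|\sum_{y\in U}\zeta_p^{y\delta}+|V^c|\sum_{y\notin U}\zeta_p^{y\delta}.
\]
As $|V|$ and $|V^c|$ have different parities, Lemma \ref{lem:split} gives $\widehat G(\delta)\not\equiv0$. The other case is symmetric.
\end{proof}

Next we remove odd primes. The case $k=1$ of the following proposition is due to Tan and Zhang \cite{TZ}.

\begin{prop}\label{prop:odd}
Let $r$ be an odd prime with $r\nmid n$, and let $\eta$ be a primitive $r^k$-th root of unity. Let $H$ be an $n\times n$ complex Hadamard matrix with entries $\eta^{x_sy_\la}c_{s\la}$, where $0\le x_s,y_\la<r^k$ are integers and the $c_{s\la}$ are roots of unity of order prime to $r$. Then $(c_{s\la})$ is a Hadamard matrix. In particular, $r$ can be removed from every spectral pair of size $n$.
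\end{prop}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Put $\omega=\eta^{r^{k-1}}$. Let $W$ be the unitary matrix that has the column $h_\la$ of $H$ as an eigenvector with eigenvalue $\omega^{\lfloor y_\la/r^{k-1}\rfloor}$, for every $\la$.

Take two rows $s,s'$ with $r\nmid x_s-x_{s'}$. Then $\xi=\eta^{x_s-x_{s'}}$ has order $r^k$. The rows are orthogonal, so by Lemma \ref{lem:split} the sum $c(y)=\sum_{\la:\,y_\la=y}c_{s\la}\overline{c_{s'\la}}$ depends only on $y$ modulo $r^{k-1}$. Therefore
\[
W_{ss'}=\frac1n\sum_{0\le y<r^{k-1}}c(y)\,\xi^{y}\sum_{0\le j<r}\omega^{j(1+x_s-x_{s'})}.
\]
Say that a matrix has degree $e\in\Z_r$ if it is supported on the pairs $(s,s')$ with $x_{s'}-x_s\equiv e\pmod r$. The formula shows that $W=D+E$, where $D$ has degree $0$, $E$ has degree $1$, and the entries of $(n/r)E$ are algebraic integers.

The degrees $0,1,-1$ are distinct because $r$ is odd. So the part of degree $1$ of $W^*W=I$ reads $D^*E=0$. It follows that $E^*E=W^*E=E^*W$, and hence
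\[
(E^*E)^2=E^*WW^*E=E^*E .
\]
If $E\ne0$, then $(n/r)^2$ is an eigenvalue of $(n/r)^2E^*E$. This matrix has algebraic integer entries, so $r\mid n$, a contradiction. Thus $E=0$, and $W$ commutes with the coordinate projection $P_i$ onto the rows with $x_s\equiv i\pmod r$, for each $i$.

We claim that $\langle P_ih_\la,h_{\la'}\rangle=0$ whenever $y_\la\ne y_{\la'}$. If $y_\la\equiv y_{\la'}\pmod{r^{k-1}}$, then $P_ih_\la$ and $h_{\la'}$ lie in different eigenspaces of $W$. Otherwise $\eta^{y_\la-y_{\la'}}$ has order at least $r^2$, and the claim follows from Lemma \ref{lem:split} applied to $\langle h_\la,h_{\la'}\rangle=0$.

Now multiply the entry $(s,\la)$ by $\eta^{-iy_\la}$, where $i\in\{0,\dots,r-1\}$ is the residue of $x_s$. The inner product of two columns does not change if $y_\la=y_{\la'}$, and by the claim it remains zero if $y_\la\ne y_{\la'}$. The result is a Hadamard matrix with entries $(\eta^r)^{\lfloor x_s/r\rfloor y_\la}c_{s\la}$. After reducing $y_\la$ modulo $r^{k-1}$, the induction hypothesis applies.
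\end{proof}

\section{Proof of the main result}

Let $(S,\La)$ be a spectral pair in $\Z_N$ such that $\gcd(n,N)$ has at most two prime divisors. Let $N_0$ be the largest divisor of $N$ all of whose prime divisors divide $n$. We prove the following statement.
\begin{equation}\label{eq:goal}
\text{$S$ and $\La$ reduce injectively modulo $N_0$ to a spectral pair in $\Z_{N_0}$.}
\end{equation}
As $N_0$ has at most two prime divisors, Theorem \ref{thm:main} then follows from Theorem \ref{thm:two}.

\subsection{$|S|$ is even or $N$ is odd}
Here every prime that divides $N$ but not $n$ is odd. Removing these primes one at a time by Proposition \ref{prop:odd} gives \eqref{eq:goal}.

\subsection{$|S|$ is odd and $N$ is even}
By Proposition \ref{prop:odd} we may assume that $N=2^kM$ and $M=p^aq^b$, where $p,q$ are distinct odd primes and $a,b\ge0$. We have to show that $2$ can be removed.

Distinct points of $S$ are incongruent modulo $M$. Otherwise the inner product of the two corresponding rows of $H$ would be a sum of $n$ roots of unity of $2$-power order, which is not zero.

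A \emph{block} is a nonempty intersection of $S$ with a residue class modulo a divisor of $M$. An \emph{atom} is a function $\chi_\la\one_X$ on $S$, where $X$ is a block, given together with its \emph{frequency} $\la\in\Z_N$. Its \emph{reduction} is $\widetilde\chi_\la\one_X$, where $\widetilde\chi_\la(s)$ is $\chi_\la(s)$ divided by its $2$-part. An \emph{atomic basis} is an orthogonal basis of $\C^S$ consisting of atoms whose supports have odd size. The characters $\chi_\la$, $\la\in\La$, form an atomic basis, so it is enough to prove the following.

\begin{prop}\label{prop:atoms}
The reductions of the atoms in an atomic basis are pairwise orthogonal.
\end{prop}

\begin{proof}
Let $\B$ be an atomic basis. We use induction on the sum of the sizes of the supports of its atoms. If every support is a single point, there is nothing to prove. Otherwise let $X$ be a support of largest size.

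Translating $S$ only multiplies the atoms and their reductions by constants of modulus one, so we may assume that $0\in X$. Let $d$ be the greatest common divisor of $N$ and the elements of $X$, and write
\[
L=N/d=2^mp^\alpha q^\beta,\qquad L'=p^\alpha q^\beta.
\]
Then $L'>1$, because $|X|\ge2$. We identify the point $dx\in X$ with $x\in\Z_L$ and regard frequencies as elements of $\Z_L$, so that $\chi_\la(x)=\zeta_L^{\la x}$ on $X$. In these coordinates, $X$ is not constant modulo any prime divisor of $L$.

Let $X'$ be the support of an atom of $\B$, defined by a residue class modulo $d'\mid M$, and suppose that $X'$ meets $X$. If $d'\mid d$, then $X'\supseteq X$ and so $X'=X$. Hence
\begin{equation}\label{eq:others}
\text{if $X'\ne X$, then $X\cap X'$ is constant modulo some prime divisor of $L'$.}
\end{equation}

Let $R\subseteq\Z_L$ be the set of frequencies of the atoms in $\B$ with support $X$. These atoms are orthogonal and $|X|$ is odd, so the elements of $R$ are pairwise incongruent modulo $L'$.

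Since $\B$ is an orthogonal basis, distinct points $x,x'\in X$ satisfy
\begin{equation}\label{eq:complete}
\sum_{g\in\B}\frac{\overline{g(x)}\,g(x')}{\|g\|^2}=0 .
\end{equation}
Here every $\|g\|^2$ is an odd integer. If $x'-x$ is prime to $L'$, then by \eqref{eq:others} only the atoms with support $X$ contribute. Thus
\begin{equation}\label{eq:R}
\sum_{\la\in R}\zeta_L^{\la(x'-x)}=0\qquad\text{if $x,x'\in X$ and $\gcd(x'-x,L')=1$.}
\end{equation}

\medskip
\noindent{\bf The exchange.}
It suffices to show that
\begin{equation}\label{eq:coset}
\text{$R$ contains a coset of a subgroup of $\Z_L$ of order $p$ or $q$.}
\end{equation}
Indeed, suppose that $\la_y=\la_0+yL/p$ belongs to $R$ for all $y\in\Z_p$, and put
\[
X_i=\{x\in X:x\equiv i \ (\mathrm{mod}\ p)\}.
\]
The orthogonality of $\chi_{\la_0}$ and $\chi_{\la_1}$ on $X$ says that $\sum_i|X_i|\zeta_p^i=0$. So every $X_i$ is a block of odd size $|X|/p$. Moreover,
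\[
\chi_{\la_y}\one_X=\sum_i\zeta_p^{yi}\chi_{\la_0}\one_{X_i},
\qquad
\widetilde\chi_{\la_y}\one_X=\sum_i\zeta_p^{yi}\widetilde\chi_{\la_0}\one_{X_i}.
\]
By the first formula, replacing the $p$ atoms $\chi_{\la_y}\one_X$ by the $p$ atoms $\chi_{\la_0}\one_{X_i}$ gives another atomic basis. Its reductions are orthogonal by induction. The $p$ new reductions have equal norms, so the second formula shows that the reductions of $\B$ are orthogonal too.

We prove \eqref{eq:coset} in three cases.

\medskip
\noindent{\bf Case 1.} \emph{$L'$ is a prime power}, say $L'=p^\alpha$.

The set $X$ has two points whose difference is a unit of $\Z_L$; if $m\ge1$, this is Lemma \ref{lem:pair}. By \eqref{eq:R} and the cube-rule, the function $\one_R(\la)-\one_R(\la+L/2)$ is invariant under translation by $L/p$. (The second term is omitted if $m=0$.) This function equals $1$ on $R$, because the elements of $R$ are incongruent modulo $L'$. Hence $R$ is a union of cosets of order $p$.

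\medskip
From now on $\alpha,\beta\ge1$. We first make three observations that serve both remaining cases.

A \emph{cell} is the intersection of $X$ with a residue class modulo $pq$. The cells are indexed by $\Z_p\times\Z_q$. Fix $\la_0\in R$, and let $\Gamma$ be the set of $\la\in R$ that are congruent to $\la_0$ modulo $L'/pq$. Each $\la\in\Gamma$ has a \emph{position} $(y,z)\in\Z_p\times\Z_q$, defined by
\[
\la\equiv\la_0+yL/p+zL/q\pmod{L'}.
\]
Distinct elements of $\Gamma$ have distinct positions, and $\chi_\la(x)\equiv\chi_{\la_0}(x)\zeta_p^{yx}\zeta_q^{zx}$ on $X$. We identify subsets of $\Gamma$ with their sets of positions, and also with the corresponding sets of atoms supported on $X$.

\smallskip
\noindent(i) \emph{If $\Gamma$ contains a checkerboard, then every cell has odd size.}

By Lemma \ref{lem:checker}(b) and the orthogonality of the atoms, $\sum_{x\in X}\xi^x\equiv0$ for a root of unity $\xi$ of each of the orders $p$, $q$ and $pq$. The order $pq$ shows that the sizes of the cells have the form $f_1(i)+f_2(j)$ modulo $2$. As $p$ and $q$ are odd, the other two orders show that $f_1$ and $f_2$ are constant. Finally, $|X|$ is odd.

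\smallskip
\noindent(ii) \emph{For $Z\subset X$ and $x'\in X\setminus Z$ we have}
\begin{equation}\label{eq:test}
\sum_{g\in\B}\frac{\langle\chi_{\la_0}\one_Z,g\rangle\,g(x')}{\|g\|^2}=0 .
\end{equation}
\emph{If $m\ge1$ and every point of $Z$ has parity opposite to that of $x'$, then \eqref{eq:test} remains true when the sum is restricted to the atoms whose frequency lies in a given class modulo $2^{m-1}$.}

To see this, multiply \eqref{eq:complete} by $\chi_{\la_0}(x)$ and sum over $x\in Z$. If $x'-x$ is odd, then the $2$-part of $\zeta_L^{x'-x}$ has order $2^m$. So Lemma \ref{lem:split} allows us to restrict \eqref{eq:complete} to such a class before summing.

\smallskip
\noindent(iii) \emph{If $Z$ lies in one cell and $x\in Z$, then the atoms of a set $G\subseteq\Gamma$ contribute}
\[
\equiv|Z|\,\chi_{\la_0}(x')\,\widehat G(x'-x)
\]
\emph{to \eqref{eq:test}. The same holds if $Z$ is constant modulo $p$ and $G\subseteq\Z_p\times\{0\}$.}

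This is immediate from the congruence for $\chi_\la$ above.

\medskip
\noindent{\bf Case 2.} \emph{Some difference of two points of $X$ is a unit of $\Z_L$.}

By Lemma \ref{lem:pair}, this includes the case $m=0$. Suppose that \eqref{eq:coset} fails. For $\la\in\Gamma$ put
\[
\sigma(y,z)=\one_R(\la+yL/p+zL/q)-\one_R(\la+yL/p+zL/q+L/2),
\]
again omitting the second term if $m=0$. Then $\sigma(0,0)=1$. By \eqref{eq:R} and the cube-rule, $\sigma$ has the form $f_1(y)+f_2(z)$. If $\sigma=1$ on a line, then \eqref{eq:coset} holds. So Lemma \ref{lem:checker}(a) shows that $m\ge1$ and that the support of $\sigma$ is a checkerboard.

Let $\Gamma_\kappa$ be the part of $\Gamma$ that lies in the class $\kappa$ modulo $2^{m-1}$. The support of $\sigma$ is a translate of the part that contains $\la$. Thus every nonempty $\Gamma_\kappa$ is a checkerboard. By (i), every cell has odd size. Fix a nonempty $\Gamma_\kappa$.

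\smallskip
\noindent\emph{Claim. Let $g\in\B$ be an atom outside $\Gamma$, with frequency $\mu$. Then $\langle\chi_{\la_0}\one_Z,g\rangle\equiv0$ for every cell $Z$. If $\mu$ is not in the class $\kappa$ modulo $2^{m-1}$, the same holds when $Z$ is the set of even points, or the set of odd points, of a cell.}

\smallskip
Let $X''$ be the intersection of $X$ with the support of $g$. For every $\la\in\Gamma_\kappa$ we have $\sum_{x\in X''}\chi_{\la-\mu}(x)=0$. By \eqref{eq:others}, either $X''$ is constant modulo $p$ or $q$, or $g$ has support $X$. In the latter case $\mu$ is incongruent to $\la_0$ modulo $p^{\alpha-1}$ or modulo $q^{\beta-1}$, since $g$ is outside $\Gamma$.

By symmetry we may therefore assume that $X''$ is constant modulo $p$, or that the $p$-part of $\chi_{\la-\mu}$ has order at least $p^2$ for all $\la\in\Gamma_\kappa$. In both cases, using Lemma \ref{lem:split} in the second,
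\begin{equation}\label{eq:child}
\sum_{x\in X'',\ x\equiv i\ (\mathrm{mod}\ p)}\chi_{\la-\mu}(x)=0
\qquad(i\in\Z_p,\ \la\in\Gamma_\kappa).
\end{equation}
If $\mu$ is not in the class $\kappa$, then the $2$-part of $\chi_{\la-\mu}$ has order at least $4$. In that case \eqref{eq:child} holds for the even and the odd points separately.

Now reduce \eqref{eq:child} modulo $2$. If $\la$ has position $(y,z)$, the summand becomes $\zeta_p^{yi}\,\zeta_q^{zx}\chi_{\la_0-\mu}(x)$. Every $z\in\Z_q$ occurs, because a checkerboard meets every line. Since $q$ is odd, Fourier inversion on $\Z_q$ proves the claim.

\smallskip
Apply \eqref{eq:test} to a cell $Z$ and a point $x'$ of another cell on the same line. By the claim and (iii), $\widehat\Gamma(x'-x)\equiv0$ for $x\in Z$. By Lemma \ref{lem:checker}(b), $\Gamma$ is not a checkerboard. Hence there is a second nonempty part $\Gamma_{\kappa'}$.

Let $Z$ be any cell. Either its even points or its odd points form a set $Z^*$ of odd size. Suppose that another cell on a line through $Z$ contains a point $x'$ whose parity is opposite to that of the points of $Z^*$. Apply (ii) to $Z^*$ and $x'$, restricting the sum to the class $\kappa'$. By the second part of the claim, the atoms outside $\Gamma$ contribute $\equiv0$. So (iii) gives $\widehat{\Gamma_{\kappa'}}(x'-x)\equiv0$ for $x\in Z^*$, which contradicts Lemma \ref{lem:checker}(b).

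Thus every other cell on a line through $Z$ consists of points with the parity of $Z^*$. This holds for every $Z$, so any two cells on a common line consist of points of one and the same parity. Therefore $X$ is constant modulo $2$, contrary to $m\ge1$.

\medskip
\noindent{\bf Case 3.} \emph{No difference of two points of $X$ is a unit of $\Z_L$.}

Now $m\ge1$, so $X$ contains points of both parities. Any two points of $X$ that differ both modulo $p$ and modulo $q$ have the same parity. Such a pair $x_1,x_2$ exists by Lemma \ref{lem:pair}. Reduce \eqref{eq:R} for this pair modulo $2$ and apply the cube-rule in $\Z_{L'}$. This shows that the indicator function of $\Gamma$ has the form $f_1(y)+f_2(z)$ over $\F_2$.

Suppose that $\Gamma$ is a checkerboard. Then all cells are nonempty by (i). Given an even and an odd point of $X$, we can find a third point that differs from both of them modulo $p$ and modulo $q$, because $p,q\ge3$. It would have to be both even and odd. So by Lemma \ref{lem:checker}(a), $\Gamma$ contains a line through $(0,0)$. By symmetry we may assume that it contains elements $\la_y$ with position $(y,0)$ for all $y\in\Z_p$.

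Define $X_i$ as in the exchange. The orthogonality of $\chi_{\la_0}$ and $\chi_{\la_1}$ gives $\sum_i|X_i|\zeta_p^i\equiv0$. So all $|X_i|$ have the same parity, and they are odd.

Let $x'\in X$ have parity opposite to that of $x_1$ and $x_2$. Any such point agrees with $x_1$ modulo $p$ or $q$, and also with $x_2$ modulo $p$ or $q$. It cannot agree with both modulo $q$, so it agrees with one of them modulo $p$. Choose a residue $i$ modulo $p$ different from those of $x_1$ and $x_2$. Then all points of $X_i$ have parity opposite to that of $x'$.

We have
\[
\chi_{\la_0}\one_{X_i}\equiv\frac1p\sum_{y\in\Z_p}\zeta_p^{-yi}\chi_{\la_y}\one_X .
\]
Hence $\langle\chi_{\la_0}\one_{X_i},g\rangle\equiv0$ for every $g\in\B$ other than the $p$ atoms $\chi_{\la_y}\one_X$. Apply (ii) to $X_i$ and $x'$, restricting the sum to the class of $\la_0$ modulo $2^{m-1}$. By (iii),
\[
\sum_{y:\ \la_y\equiv\la_0\ (\mathrm{mod}\ 2^{m-1})}\zeta_p^{y(x'-i)}\equiv0 .
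\]
Here $p\nmid x'-i$, and the sum contains the term $y=0$. By Lemma \ref{lem:split} it contains all $p$ terms. Consequently
\[
\la_y=\la_0+yL/p+\varepsilon_yL/2,\qquad \varepsilon_y\in\{0,1\}.
\]

Two of the $\varepsilon_y$ are equal, since $p\ge3$. The orthogonality of the corresponding two atoms shows that all $X_j$ have the same size. If two of the $\varepsilon_y$ were different, then orthogonality would also show that $\sum_{x\in X_j}(-1)^x$ does not depend on $j$. For $j=i$ this sum is $\pm|X_i|$. All points of $X$ would then have the same parity, which is false. So every $\varepsilon_y$ equals $\varepsilon_0=0$, and \eqref{eq:coset} holds.
\end{proof}

This completes the proof of \eqref{eq:goal} and of Theorem \ref{thm:main}.

\subsection{Subsets of the line}

\begin{proof}[Proof of Corollary \ref{cor:unit}]
If $A+[0,1)$ tiles, then it is spectral by \cite{CM,L}.

Conversely, suppose that $A+[0,1)$ is spectral, and put $n=|A|$. Fu and Song \cite{FS} proved that every bounded spectral subset of $\R$ of measure one has a spectrum contained in $\Q$. After rescaling, $A+[0,1)$ therefore has a spectrum $\La'\subset\Q$.

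The Fourier transform of $\one_{[0,1)}$ vanishes only at nonzero integers. So elements of $\La'$ that are distinct modulo $1$ give orthogonal exponentials on $A$. These exponentials span $\C^A$. Otherwise some nonzero function, constant on each interval $j+[0,1)$ with $j\in A$, would be orthogonal to all exponentials with frequency in $\La'$. Hence $\La'$ has exactly $n$ residues modulo $1$.

Let $N$ be a common denominator of these residues. Then $A$ reduces injectively to a spectral subset of $\Z_N$. By Theorem \ref{thm:main} this subset is a tile. So $A$ tiles $\Z$, and $A+[0,1)$ tiles $\R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:line}]
For $x\in[0,1/n)$ put $A_x=\{j\in\Z:x+j/n\in\Omega\}$. Only finitely many sets occur, since $\Omega$ is bounded. Expanding in Fourier series on $[0,1/n)$ shows that, for almost every $x$, we have $|A_x|=n$ and the vectors $(e^{2\pi i\gamma j/n})_{j\in A_x}$, $\gamma\in\La_0$, form an orthogonal basis of $\C^{A_x}$; see \cite{DJ}.

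Choose $N$ so that $\La=(N/n)\La_0$ consists of integers. By \eqref{eq:goal} and Theorem \ref{thm:two}, almost all $A_x$ reduce injectively to tiles of $\Z_{N_0}$, and these tiles have the common spectrum $\La$ modulo $N_0$. On $\Z_{N_0}$, consider the function
\[
h=\frac1{n^2}\Bigl|\sum_{\la\in\La}\chi_\la\Bigr|^2 .
\]
It is nonnegative and positive definite, it satisfies $h(0)=1$, and $\one_{A_x}*h=1$ for almost every $x$. By \cite[Lemma 3.1]{FK}, tiles of $\Z_{p^aq^b}$ that share a function with these properties have a common tiling complement $T$. Thus $A_x\oplus(T+N_0\Z)=\Z$ for almost every $x$, and $\Omega$ tiles $\R$ with the translation set $\frac1n(T+N_0\Z)$.
\end{proof}

\end{document}
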